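\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title[Global solution and blow-up for Dirac equations]
{Global solution and blow-up for the general cubic Dirac equation in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Dirac equation, Gross--Neveu model, global strong solution, finite time blow-up}

\begin{document}

\begin{abstract}
We study the four-parameter family of cubic Dirac equations in $\R^{1+1}$ that contains the Thirring, Gross--Neveu, coupled-mode and pseudoscalar models. All smooth solutions are global if and only if the pseudoscalar coefficient vanishes. If it vanishes, every $L^2$ datum has a global strong solution. If it does not, there are smooth compactly supported data of arbitrarily small charge whose solutions blow up in finite time. Blow-up also occurs in the Gross--Neveu model with any polynomial nonlinearity of degree higher than three.
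\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the Cauchy problem
\begin{equation}\label{dirac}
\left\{\begin{array}{l}
i(u_t+u_x)=-mv+\partial_{\bar u}W(u,v),\\
i(v_t-v_x)=-mu+\partial_{\bar v}W(u,v),
\end{array}\right.
\qquad (u,v)|_{t=0}=(u_0,v_0),
\end{equation}
for $(u,v)\in\mathbb C^2$ and $m\in\R$, with the potential
\begin{equation}\label{W}
\begin{split}
W={}&\alpha|u|^2|v|^2+\beta(\bar uv+u\bar v)^2\\
&+\gamma(|u|^4+|v|^4)+\delta(|u|^2+|v|^2)(\bar uv+u\bar v),
\qquad \alpha,\beta,\gamma,\delta\in\R .
\end{split}
\end{equation}
This is the general real homogeneous quartic polynomial that is invariant under a common phase rotation, the exchange of $u$ and $v$, and complex conjugation \cite{CP}. The first two terms give the Thirring and Gross--Neveu models, and the third appears in the coupled-mode equations of optics. The fourth, called the pseudoscalar term, arises in photonic crystals \cite{P,HP}. In all cases the charge $\int(|u|^2+|v|^2)dx$ is conserved.

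Global existence in $H^1$ is due to Delgado \cite{D} for the Thirring model, to Goodman, Weinstein and Holmes \cite{GWH} and Pelinovsky \cite{P} for $\beta=\delta=0$, and to Huh \cite{H1} for the Gross--Neveu model. For $L^2$ data, Candy \cite{C} treated the Thirring model. Zhang and Zhao \cite{ZZ} obtained a unique global strong solution whenever $\gamma=\delta=0$; see also Huh and Moon \cite{HM}, and Selberg \cite{S}, who included an electromagnetic field. Some equations with $\gamma\neq0$ were solved in $L^2$ by an explicit formula in \cite{H2}.

For $\delta\ne0$, global existence is known for data that are small in a weighted Sobolev norm \cite{P}. Whether large solutions can blow up was asked in \cite{P}. Huh and Pelinovsky \cite{HP}, who describe this problem as open for many years, excluded bounded self-similar blow-up profiles for the massless equations with
\begin{equation}\label{HPW}
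W=(|u|^2+|v|^2)^k(\bar uv+u\bar v)^l .
\end{equation}
We know of no earlier example of blow-up for \eqref{dirac} with a gauge invariant polynomial potential. Our aim is to decide the question for all values of the parameters in \eqref{W} and \eqref{HPW}. For rough data we use the notion of solution of \cite{ZZ}.

\begin{definition}\label{strong}
We call $(u,v)\in C([0,\infty);L^2(\R))$ a strong solution of \eqref{dirac} if, for each $T>0$, it is the limit in $L^2(\R\times[0,T])$ of classical solutions whose initial values tend to $(u_0,v_0)$ in $L^2(\R)$.
\end{definition}

For $\delta=0$ we combine the pointwise bound of Delgado and Huh with a compactness argument. Uniqueness rests on a weighted form of the Glimm type functional of \cite{ZZ} and on Yudovich's truncation argument \cite{Y}.

For $\delta\neq0$ we view the first equation, on each characteristic, as an ordinary differential equation for $u$ driven by $v$. A suitable oscillating $v$ holds $u$ on an orbit of saddle type whose amplitude tends to infinity. Neighbouring characteristics fall off this orbit and stay bounded. The instability is much faster than the growth, so $u$ is large only on a very thin set and hardly affects $v$. If $\gamma=0$, the driving field can be smooth. If $\gamma\neq0$, then $u$ rotates with frequency of order $|u|^2$ and we need a rough field, which the equation must produce itself. The instability magnifies an exponentially small modulation of the data, and at each scale each component supplies the field that drives the other.

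Driving an oscillator by a chirped field is known as autoresonance \cite{FF}, and replacing a control by a rapidly switching one with the same local averages is the relaxation principle of control theory. Cascades in which tiny seeds are amplified scale by scale appear in the blow-up constructions of Tao \cite{T} and of C\'ordoba and Mart\'inez-Zoroa \cite{CM}.

We now state the results.

\begin{theorem}\label{global}
Let $W$ be given by \eqref{W} with $\delta=0$. For every $(u_0,v_0)\in L^2(\R)$, problem \eqref{dirac} has a global strong solution. It conserves the charge, $|u||v|\in L^2(\R\times[0,T])$ for all $T>0$, and it is smooth if the data lie in $C_c^\infty(\R)$. The strong solution is unique in each of the following cases:
\begin{itemize}
\item[(i)] $\gamma=0$, and then the solution map into $C([0,T];L^2)$ is Lipschitz on bounded subsets of $L^2$;
\item[(ii)] $\int\big(e^{c(|u_0|^2+|v_0|^2)}-1\big)dx<\infty$ for some $c>0$.
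\end{itemize}
\end{theorem}

\begin{theorem}\label{blowup}
Let $W$ be given by \eqref{W} with $\delta\neq0$, and let $m,\alpha,\beta,\gamma$ be arbitrary. For every $\epsilon>0$ there are $u_0,v_0\in C_c^\infty(\R)$ with $\|(u_0,v_0)\|_{L^2}<\epsilon$ and a time $T^*\in(0,\epsilon)$ such that the smooth solution of \eqref{dirac} satisfies
\[ \lim_{t\uparrow T^*}\|(u,v)(\cdot,t)\|_{L^\infty}=\infty. \]
\end{theorem}

\begin{theorem}\label{higher}
For every $m$, the conclusion of Theorem \ref{blowup} also holds for the potential \eqref{HPW} if $l\ge1$ and $2k+l\ge3$, and for $W=\alpha|u|^2|v|^2+G(\bar uv+u\bar v)$ if $G$ is a real polynomial of degree at least three.
\end{theorem}

\begin{remark}\rm
Case (i) contains the theorem of \cite{ZZ}. Case (ii) covers bounded $L^2$ data and, by Trudinger's inequality \cite{O}, all data in $H^{1/2}(\R)$. Theorems \ref{global} and \ref{blowup} show that, for \eqref{W}, all smooth solutions are global if and only if $\delta=0$. The conditions in Theorem \ref{higher} are also sharp: in the remaining cases smooth solutions are global, by \cite{P} if $l=0$ and by Theorem \ref{global} otherwise. We do not settle uniqueness for general $L^2$ data when $\delta=0\neq\gamma$, nor whether the solutions of Theorem \ref{blowup} can be continued in $L^2$ beyond $T^*$.
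\end{remark}

Section 2 collects the estimates on classical solutions, and Section 3 proves Theorem \ref{global}. Section 4 proves Theorem \ref{higher} together with the case $\gamma=0$ of Theorem \ref{blowup}. Section 5 treats the case $\gamma\ne0$.

\section{Estimates on the classical solutions}

Put $N(u,v)=-mv+\partial_{\bar u}W(u,v)$. In the variables $\xi=(t-x)/2$ and $\eta=(t+x)/2$ the system reads
\begin{equation}\label{char}
i\partial_\eta u=N(u,v),\qquad i\partial_\xi v=N(v,u).
\end{equation}
For the potential \eqref{W},
\begin{equation}\label{N}
N=-mv+\alpha|v|^2u+2\beta(\bar uv+u\bar v)v+2\gamma|u|^2u+\delta(2|u|^2v+u^2\bar v+|v|^2v).
\end{equation}

We use two classical consequences of Picard iteration along the characteristics. First, data in $C_c^\infty$ have a unique maximal smooth solution. It propagates with speed one, and its supremum norm tends to infinity if its lifespan is finite. Second, consider the Goursat problem on a closed rectangle, with $u$ given on a side $\eta=\mathrm{const}$ and $v$ on a side $\xi=\mathrm{const}$. Its integral form has at most one bounded solution, and this solution is smooth if the data are. (To see this, cut off $N$ outside the range of the solution.)

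\subsection{Estimates along the characteristics}

In this subsection and the next, $W$ is given by \eqref{W} with $\delta=0$. The following lemma is the argument of \cite{H1}, which the term with $\gamma$ does not affect.

\begin{lemma}\label{pointwise}
Let $(u,v)$ be a classical solution on $\R\times[0,T]$ with $(|u_0|^2+|v_0|^2)^{1/2}\le F\in L^2(\R)$. Then
\begin{equation}\label{dom}
|u(x,t)|\le f(x-t),\qquad |v(x,t)|\le f(x+t),
\end{equation}
where
\begin{equation}\label{f}
f(y)=e^{|\beta|\|F\|_{L^2}^2}\big(F(y)+|m|\sqrt T\,\|F\|_{L^2(y-2T,y+2T)}\big).
\end{equation}
Moreover $\|f\|_{L^2}\le e^{|\beta|\|F\|_{L^2}^2}(1+2|m|T)\|F\|_{L^2}$.
\end{lemma}
\pf Integrating $(|u|^2+|v|^2)_t+(|u|^2-|v|^2)_x=0$ over the characteristic triangle with base $[y,y+2t]$ gives
\[ 2\int_0^t|v(y+s,s)|^2ds\le\|F\|^2_{L^2(y,y+2t)}. \]
By \eqref{N}, $(\partial_t+\partial_x)|u|\le|m||v|+2|\beta||v|^2|u|$. Gronwall's inequality gives the bound on $u$, and the bound on $v$ is symmetric. The last claim follows from Fubini's theorem. \eop

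Following the class used in \cite{S}, we call $(u,v)$ a \emph{solution dominated by} $f\in L^2(\R)$ if it satisfies \eqref{dom} and the integral form of \eqref{dirac} along almost every characteristic. The integrals make sense because
\begin{equation}\label{Nbound}
|N(u,v)|\le C\big(|v|+|u||v|^2+|u|^3\big).
\end{equation}

\begin{remark}\label{limit}\rm
Suppose that solutions dominated by one $f$ converge almost everywhere, and so do their data. By \eqref{Nbound} and dominated convergence, they converge uniformly along almost every characteristic. Hence they converge in $C([0,T];L^2)$, and the limit is a solution dominated by $f$.
\end{remark}

\subsection{Estimates on the difference of two solutions}

If $|u|,|u'|\le A$ and $|v|,|v'|\le B$, then
\begin{equation}\label{Lip}
|N(u,v)-N(u',v')|\le C(B^2+|\gamma|A^2)|u-u'|+C(1+AB)|v-v'|.
\end{equation}

\begin{lemma}\label{diff}
There is a constant $C_1$ with the following property. Let $(u,v)$ and $(u',v')$ be solutions on $\R\times[0,T]$ dominated by $f$, with $f\in L^4$ if $\gamma\ne0$. Put $U=u-u'$, $V=v-v'$ and
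\[ E(t)=\int e^{-\Phi}(|U|^2+|V|^2)\,dx,\qquad \Phi(x,t)=2C_1t+C_1\int_{x-t}^{x+t}f^2 . \]
Then for $0\le s\le t\le T$ and $M>0$,
\[ E(t)\le e^{C_1|\gamma|M^2(t-s)}\Big(E(s)+8C_1|\gamma|T\int_{f>M}f^4\Big), \]
where the last term is absent if $\gamma=0$.
\end{lemma}
\pf Let $A=f(x-t)$, $B=f(x+t)$ and $\Theta=(1+B^2)|U|^2+(1+A^2)|V|^2$, which is integrable on $\R\times[0,T]$. By \eqref{Lip}, for a suitable $C_1$,
\[ (\partial_t+\partial_x)|U|^2\le C_1(\Theta+|\gamma|A^2|U|^2),\qquad
(\partial_t-\partial_x)|V|^2\le C_1(\Theta+|\gamma|B^2|V|^2). \]
We have $(\partial_t+\partial_x)\Phi=2C_1(1+B^2)$ and $(\partial_t-\partial_x)\Phi=2C_1(1+A^2)$, so the weight cancels the terms $C_1\Theta$. Therefore
\[ E(t)\le E(s)+C_1|\gamma|\int_s^t\!\!\int e^{-\Phi}(A^2|U|^2+B^2|V|^2). \]
Now use $A^2|U|^2\le M^2|U|^2+4A^4\mathbf 1_{A>M}$, the same bound for $V$, and Gronwall's inequality. \eop

\subsection{Solutions in a characteristic rectangle}

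The next lemma applies to all potentials in Theorems \ref{blowup} and \ref{higher}.

\begin{lemma}\label{rect}
Let $(u,v)$ solve the integral form of \eqref{char} on $[\xi_0,0)\times[\eta_0,0)$. Suppose that
\begin{itemize}
\item[(a)] $(u,v)$ is unbounded, but bounded outside every neighbourhood of the origin;
\item[(b)] $u(\cdot,\eta_0)$ and $v(\xi_0,\cdot)$ are smooth, with bounded derivatives of all orders;
\item[(c)] $|u|\le f_1(\xi)$ and $|v|\le f_2(\eta)$ with $f_1,f_2\in L^2$.
\end{itemize}
Then the conclusion of Theorem \ref{blowup} holds.
\end{lemma}
\pf By (b), the Goursat data extend smoothly to the closed sides. By (a), the solution is then smooth on the closed rectangle with the origin removed. For small $t_0>0$ its restriction to the segment $t=-t_0$, $|x|\le t_0$ is smooth, and by (c) it has small $L^2$ norm. Extend it to a function in $C_c^\infty(\R)$ of small $L^2$ norm. As long as it exists, the smooth solution with these data agrees with $(u,v)$ in the triangle $|x|\le -t\le t_0$. Since $(u,v)$ is unbounded there, the lifespan is at most $t_0$. \eop

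\section{Proof of Theorem \ref{global}}

\subsection{Existence of solution}

By Lemma \ref{pointwise}, data in $C_c^\infty$ give global smooth solutions. Given $L^2$ data, choose a sequence of data in $C_c^\infty$ that converges to them in $L^2$ and almost everywhere, and that has a common majorant $F\in L^2$. Fix $T$. On $\R\times[0,T+1]$ all the corresponding solutions are dominated by one $f\in L^2$. We show that they form a precompact set in $L^2(\R\times[0,T])$.

Let $(u,v)$ be any of them, with data $(u_0,v_0)$. For $0<h<1$ put $(u^\pm,v^\pm)(x,t)=(u,v)(x\pm h,t+h)$. By \eqref{Nbound},
\[ |u^+-u|\le\omega_h(x-t),\qquad |v^--v|\le\omega_h(x+t), \]
where, with the supremum taken over intervals $J$,
\[ \omega_h(y)=\min\Big\{2f(y),\ C\sup_{|J|\le2h}\int_J\big(f(z)+f(y)f(z)^2+f(y)^3\big)dz\Big\}. \]
By dominated convergence, $\|\omega_h\|_{L^2}\to0$ as $h\to0$.

The pair $(u^-,v^-)$ is also a solution. Consider a characteristic $x-t=y$ for which $|y|$, $f(y)$ and $f(y-2h)$ are at most $M$. On it, \eqref{Lip} and Gronwall's inequality give
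\[ \sup_{t\le T}|u^--u|\le C_M\big(|u_0(y-2h)-u_0(y)|+\omega_h(y-2h)+\|\omega_h\|_{L^2}\big). \]
The right side tends to zero in $L^2(-M,M)$, uniformly along the sequence. By \eqref{dom}, the remaining characteristics contribute an amount to $\|u^--u\|_{L^2}$ that tends to zero as $M\to\infty$, uniformly in $h$. Thus $u^\pm-u\to0$ in $L^2(\R\times[0,T])$ uniformly along the sequence, and by symmetry so does $v^\pm-v$. The two directions of translation span the plane, and \eqref{dom} controls the tails and the boundary layers. The Kolmogorov--Riesz theorem gives precompactness.

A diagonal subsequence converges almost everywhere on $\R\times[0,\infty)$. By Remark \ref{limit} it converges in $C([0,T];L^2)$ for every $T$. The limit is a strong solution and conserves the charge. By \eqref{dom}, $\|uv\|_{L^2(\R\times[0,T])}\le\|f\|_{L^2}^2$.

\subsection{Uniqueness of solution}

Take any strong solution and an approximating sequence as in Definition \ref{strong}. Pass to a subsequence that converges almost everywhere, and whose data converge almost everywhere and have a common $L^2$ majorant. By Lemma \ref{pointwise} and Remark \ref{limit}, the limit is a dominated solution. Passing to the limit in \eqref{dom} and \eqref{f}, we see that it is dominated by the function \eqref{f} with $F=(|u_0|^2+|v_0|^2)^{1/2}$.

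If $\gamma=0$, Lemma \ref{diff} gives $E(t)\le E(0)$ for any two strong solutions, with $f$ built from both sets of data. Since $0\le\Phi\le2C_1T+C_1\|f\|_{L^2}^2$, this proves (i).

In case (ii) we have $f\le C(F+1)$, so $f\in L^4$ and $\int_{f>M}f^4\le Ce^{-c'M^2}$ for large $M$ and some $c'>0$. Let $M\to\infty$ in Lemma \ref{diff}. It follows that $E(s)=0$ implies $E(t)=0$ whenever $C_1|\gamma|(t-s)<c'$. Iterating gives uniqueness. \eop

\section{Proof of Theorem \ref{higher} and of Theorem \ref{blowup} for $\gamma=0$}

Both results follow from one statement.

\begin{proposition}\label{onesided}
Let $W$ be a real polynomial in $|u|^2$, $|v|^2$ and $\bar uv+u\bar v$, symmetric in $u$ and $v$. Suppose that
\[ W-m(\bar uv+u\bar v)=c_0|u|^{2k}(\bar uv+u\bar v)^l+\sum W_{d,d'}, \]
where $c_0\ne0$, $l\ge1$ and $n=2k+l\ge3$. Suppose that each $W_{d,d'}$ is homogeneous of degree $d$ in $(u,\bar u)$ and $d'$ in $(v,\bar v)$, with
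\begin{equation}\label{newton}
l(d-2)<(n-2)d'.
\end{equation}
Then the conclusion of Theorem \ref{blowup} holds.
\end{proposition}

For \eqref{W} with $\gamma=0\neq\delta$ take $k=l=1$; the other bidegrees are $(2,2)$, $(1,3)$ and $(1,1)$. For \eqref{HPW} they are $(1,1)$ and $(n-2j,l+2j)$ with $j\ge1$. For the second family in Theorem \ref{higher} take $k=0$ and $l=\deg G$; the other bidegrees are $(d,d)$ with $d<l$. In each case \eqref{newton} holds.

\subsection{Estimates along one characteristic}

Complex conjugation of $(u,v)$ reverses the signs of $m$ and $W$, so we may assume $c_0>0$. Let $s=-1/\eta$, and let a prime denote $d/ds$. Put
\[ A=e^{\sqrt s},\quad \varepsilon=\frac{A'}{A}=\frac1{2\sqrt s},\quad
B=\Big(\frac{s^2}{2^{l-1}nc_0A^{n-2}}\Big)^{1/l},\quad v_*=Be^{-is}. \]
As a function of $\eta$, $v_*$ extends smoothly to $\eta=0$, where it vanishes to infinite order. We work on $s\ge s_0$ with $s_0$ large, so that $B$ is decreasing and $B\le1/4$, and we put $\eta_0=-1/s_0$.

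Write $u=Ae^{-is}z$. For $|z|\le2$ and $|v|\le2B$, the equation $i\partial_\eta u=N(u,v)$ becomes
\begin{equation}\label{z}
z'=i\nabla H(z)-\varepsilon z+r(s,z)+O\big(|v-v_*|/B\big),
\end{equation}
where $\nabla=2\partial_{\bar z}$, the function $r$ does not depend on $v$, and
\[ H(z)=\tfrac12|z|^2-\tfrac1n|z|^{2k}(\re z)^l . \]
The term $W_{d,d'}$ enters with the factor $s^{-2}A^{d-2}B^{d'}$. By \eqref{newton} this is at most $Ce^{-c\sqrt s}$, and so $|r|+|D_zr|\le Ce^{-c\sqrt s}$.

The point $z=1$ is a critical point of $H$, with Hessian $\mathrm{diag}(2-n,\,l/n)$. The linearization of $i\nabla H$ there has the eigenvalues $\pm\lambda$, where $\lambda^2=l(n-2)/n$, and the eigenvectors $e_\pm=\mp1+i\lambda n/l$. For $v=v_*$, equation \eqref{z} has a solution $z_*$ on $[s_0,\infty)$ with
\[ |z_*-1|\le C\varepsilon(s). \]
It is given by the usual contraction, in which the $e_+$ component is integrated from $\infty$ and the $e_-$ component from $s_0$.

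Fix $D$ such that $|N(v,u)|\le U^D$ whenever $U\ge2$, $|u|\le3U$ and $|v|\le1$. For small $\xi<0$ put
\[ T_\xi=16\lambda^{-1}\log(1/|\xi|),\qquad M(\xi)=A(T_\xi). \]
Then $M$ belongs to $L^p$ near $\xi=0$ for every $p<\infty$.

\begin{lemma}\label{fall}
There are $s_0$, $K$ and $\xi_0<0$ with the following property. Let $\xi\in[\xi_0,0)$, and let $v$ be continuous on $[\eta_0,0)$ with
\begin{equation}\label{vclose}
|v-v_*|\le\min\{|\xi|A^D,|\xi|^{1/2}\}.
\end{equation}
Then the solution with $z(s_0)=z_*(s_0)+K|\xi|e_+$ exists on $[\eta_0,0)$ and satisfies $|u|\le2\min\{A,M(\xi)\}$.
\end{lemma}
\pf We choose, in this order, a small $\rho$, a large $s_0$, a large $K$ and a small $|\xi_0|$. For $s\le T_\xi$ we then have
\begin{equation}\label{force}
|v-v_*|/B\le|\xi|e^{C\sqrt s}\le|\xi|^{1/2}\le e^{-\lambda s/32},\qquad |\xi|^{1/2}\le B(T_\xi).
\end{equation}

\emph{Step 1: leaving the saddle.} Write $z-z_*=ae_++be_-$. While $|a|,|b|\le\rho$ and $s\le T_\xi$, we have $a'=\lambda a+f_1$ and $b'=-\lambda b+f_2$, with
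\[ |f_1|+|f_2|\le C(\rho+\varepsilon(s_0))(|a|+|b|)+C|\xi|e^{\lambda s/2}. \]
In the region where $|b|\le a/2$ and $a\ge K|\xi|e^{\lambda(s-s_0)/2}$, the right side is at most $\lambda a/4$. Hence the solution stays in this region, with $\frac34\lambda a\le a'\le\frac54\lambda a$, until a time $S\le T_\xi/4$ at which $a=\rho$. Moreover $S\to\infty$ as $\xi\to0$.

\emph{Step 2: entering the well.} By \eqref{z} and \eqref{force}, for $s\le 4S$,
\begin{equation}\label{Hprime}
H'=-\varepsilon\,z\cdot\nabla H+O(e^{-c\sqrt s}),\qquad
z\cdot\nabla H=|z|^2-|z|^{2k}(\re z)^l .
\end{equation}
For $s\le S$ we have $\re z\le1-a/2+C\varepsilon$. Therefore $|z(S)|<1$, and
\[ z\cdot\nabla H=(n-2)(1-\re z)+O(|z-1|^2)\ge ca-C\varepsilon . \]
Let $S_1<S$ be the time at which $a=\varepsilon(S)$. Then $S-S_1\le C\log S$, $H(z(S_1))\le H(1)+C\varepsilon(S)^2$, and $\int_{S_1}^Sa\,ds\ge c\rho$. Integrating \eqref{Hprime} gives, for some $c_1>0$,
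\[ H(z(S))\le H(1)-c\rho\,\varepsilon(S)+C\varepsilon(S)^2\log S\le H(1)-c_1\varepsilon(S). \]

\emph{Step 3: descent.} On the unit circle $H\ge H(1)$. Hence on the closed unit disc
\[ \tfrac16|z|^2\le H\le|z|^2,\quad H(1)-H\le C(1-|z|),\quad z\cdot\nabla H\ge|z|^2(1-|z|). \]
As long as $S\le s\le4S$, $|z|\le1$ and $S^{-6}\le H\le H(1)-c_1\varepsilon(S)$, it follows from \eqref{Hprime} that
\[ H'\le-c\,\varepsilon H\,(H(1)-H). \]
So $H$ decreases, and $z$ cannot reach the unit circle. The quantity $\log\big(H/(H(1)-H)\big)$ decreases at a rate of at least $c\varepsilon$. It ranges over an interval of length $O(\log S)$, whereas $\int_S^{4S}\varepsilon\,ds=\sqrt S$. Hence $H=S^{-6}$ at some time $S_2\le4S$, and then $|z(S_2)|\le3S^{-3}$.

\emph{Step 4: the remaining time.} Let $A_2=A(S_2)\le M(\xi)$. For $s\ge S_2$ we have $|v|\le2B(S_2)$, by \eqref{vclose} and \eqref{force}. As long as $|u|\le4S^{-3}A_2$, we therefore have
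\[ |\partial_\eta u|\le CS_2^2A_2\big(S^{-3(n-1)}+e^{-c\sqrt S}\big)\le CS^{-4}A_2 . \]
The remaining $\eta$-interval has length $1/S_2$, so the bound $|u|\le4S^{-3}A_2$ persists up to $\eta=0$. For $s\le S_2$ we had $|z|\le2$, and the lemma follows. \eop

\subsection{Proof of Proposition \ref{onesided}}

We solve \eqref{char} on $[\xi_0,0]\times[\eta_0,0)$ with the data
\[ v(0,\eta)=v_*(\eta),\qquad u(\xi,\eta_0)=A(s_0)e^{-is_0}\big(z_*(s_0)+K|\xi|e_+\big). \]
Fix $\eta_1\in(\eta_0,0)$. The first equation determines $u(\xi,\cdot)$ as a smooth function of $\xi$ and of $v(\xi,\cdot)\in C[\eta_0,\eta_1]$. The second equation is then an ordinary differential equation in this Banach space, which we solve from $\xi=0$ towards $\xi_0$.

As long as $|u|\le3\min\{A,M(\xi)\}$ and $|v|\le1$, we have
\[ |v-v_*|\le\int_\xi^0\min\{A,M(\xi')\}^Dd\xi'\le\min\{|\xi|A^D,|\xi|^{1/2}\}, \]
provided $|\xi_0|$ is small. Extend $v-v_*$ by a constant beyond $\eta_1$ and apply Lemma \ref{fall}. The bounds improve to $|u|\le2\min\{A,M(\xi)\}$ and $|v|\le1/2$, so the solution continues to $\xi_0$. Since $\eta_1$ is arbitrary, we obtain a smooth solution on $[\xi_0,0]\times[\eta_0,0)$ with these bounds.

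On $\xi=0$ we have $|u|=A|z_*|\to\infty$ as $\eta\to0$. Thus (a) and (c) of Lemma \ref{rect} hold, and $u(\cdot,\eta_0)$ is affine. To verify (b), we show by induction that $V_j=\partial_\eta^jv$ is bounded. By the first equation, $\partial_\eta^ju$ is a polynomial in $u,V_0,\dots,V_{j-1}$ and their conjugates. The second equation then gives
\[ |\partial_\xi V_j|\le C_jM(\xi)^{D_j}(1+|V_j|) \]
for some $D_j$. Since $M^{D_j}$ is integrable and $V_j(0,\cdot)=\partial_\eta^jv_*$ is bounded, $V_j$ is bounded. Lemma \ref{rect} now applies. \eop

\section{Proof of Theorem \ref{blowup} for $\gamma\neq0$}

The notation of this section is independent of that of Section 4. After conjugating $(u,v)$ if necessary and multiplying it by a constant, we may assume $2\gamma=1$. Then
\[ N(u,v)=|u|^2u+\delta(2|u|^2v+u^2\bar v)+N_0(u,v), \]
where $N_0$ has degree at most one in $(u,\bar u)$. We construct a solution of \eqref{char} with the symmetry $v(\xi,\eta)=u(\eta,\xi)$.

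\subsection{Scales and driving fields}

Let $K=100(1+|\delta|^{-1})$, and let $P_0$ be large. Put
\[ P_j=P_0^{10^j}\ \ (j\ge-1),\qquad \tau_j=\frac1{P_jP_{j+1}}=P_j^{-11}, \]
\[ I_j=[-\tau_j,-\tau_{j+1}],\qquad J_j=[-\tau_0,-\tau_j]. \]
Until Section 5.4, the constants $C$ and $c$ do not depend on $P_0$ or on the indices. The symbol $o(1)$ denotes a quantity that tends to zero uniformly as $P_0\to\infty$.

Let $B$ be continuous on $[-\tau_0,0)$ and affine on each $I_k$, with $B(-\tau_k)=P_{k-1}$. Define
\[ p_*=\frac12\int_\eta^0B,\qquad \theta=\int_{-\tau_0}^\eta p_*^{-2},\qquad g=\delta^{-1}Be^{-i\theta}, \]
\[ \nu=(2B/p_*^3)^{1/2},\qquad \kappa=B/\nu,\qquad s=\int_{-\tau_0}^\eta\nu . \]
Here $g$ is the ideal driving field, and $1/p_*$ is the amplitude that it produces. A dot denotes $d/d\eta$, and a prime denotes $d/ds$.

On $I_k$ we have $1\le B\le P_k$, and the mean of $B$ over $[\eta,0)$ is at least $P_k/2$. Hence
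\begin{equation}\label{pstar}
\tfrac14P_{k+2}^{-1}\le p_*\le P_{k+1}^{-1},\qquad p_*\ge\tfrac14P_k|\eta|\qquad\text{on } I_k .
\end{equation}
In particular $P_{k+1}\le1/p_*(-\tau_k)\le4P_{k+1}$. Also $\nu\ge P_k^{15}$ and $\dot B\le2P_k^{12}$ on $I_k$. Since $p_*'=-\kappa/2$ and $\kappa^2=Bp_*^3/2$, we obtain on $I_k$
\begin{equation}\label{small}
\frac{\kappa}{p_*}+\frac{P_k}{\nu p_*}+\frac{\dot B}{\nu B}+\frac{|\kappa'|}{\kappa}\le CP_k^{-3}.
\end{equation}
Finally $ds=2\sqrt2\,B^{-1/2}p_*^{-3/2}|dp_*|$. Integrating over $I_{j-2}$, and over $J_j$, gives
\begin{equation}\label{ssize}
s(-\tau_{j-1})\ge(P_j/P_{j-2})^{1/2}=P_j^{0.495}\ \ (j\ge2),\qquad s(-\tau_j)\le P_{j+1}.
\end{equation}

\begin{definition}\label{pump}
A measurable function $h$ on $I_k$ is a pump if
\[ |h|\le24KP_k\quad\text{and}\quad\Big|\int_{-\tau_k}^\eta(h-g)\Big|\le P_{k+2}^{-4}\quad\text{for all }\eta\in I_k . \]
\end{definition}

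Fix $j\ge1$, and suppose that $h$ is a pump on each of $I_0,\dots,I_{j-1}$. Let $\mathcal O_j$ be the open convex set of $v\in L^\infty(J_j)$ such that $\|v-h\|_{L^\infty(I_k)}<P_k^{-1}$ for all $k<j$. On each $I_k$, let $\sigma$ be the primitive of $h-g$, corrected by an affine function so that it vanishes at both endpoints. Then $\sigma$ is Lipschitz on $J_j$ and does not depend on $v$. For $v\in\mathcal O_j$,
\begin{equation}\label{sigma}
|\sigma|\le2P_{k+2}^{-4},\qquad |v-g-\dot\sigma|\le2P_k^{-1},\qquad |v|\le25KP_k\qquad\text{on } I_k .
\end{equation}

\subsection{Estimates along one characteristic}

Let $v\in\mathcal O_j$ and write $u=p^{-1}e^{-i\phi}$. The equation $i\dot u=N(u,v)$ becomes
\begin{align*}
\dot p&=-\delta\im(ve^{i\phi})-p^2\im(N_0e^{i\phi}),\\
\dot\phi&=p^{-2}+3\delta p^{-1}\re(ve^{i\phi})+p\re(N_0e^{i\phi}).
\end{align*}
In the variables $q=p+\delta\im(\sigma e^{i\phi})$ and $\psi=\phi-\theta$ we get
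\begin{equation}\label{qpsi}
\dot q=-B\sin\psi+E_1,\qquad \dot\psi=q^{-2}-p_*^{-2}+E_2,
\end{equation}
where $E_2=\dot\phi-q^{-2}$ and
\[ E_1=-\delta\im\big((v-g-\dot\sigma)e^{i\phi}\big)-p^2\im(N_0e^{i\phi})+\delta\re(\sigma e^{i\phi})\dot\phi . \]
We regard $E_1$ and $E_2$ as functions of $(\eta,q,\psi,v)$. Suppose that $\eta\in I_k$ and $p_*/2\le q\le P_k^{-3}$. Then $p=q(1+o(1))$ and $|N_0|\le CP_k^2/p$. By \eqref{pstar} and \eqref{sigma},
\begin{equation}\label{E}
|E_1|\le CP_k^{-1},\qquad |E_2|\le CP_k/q .
\end{equation}
The same bounds hold for $\partial_\psi E_{1,2}$ and $q\partial_qE_{1,2}$. All derivatives of order $n$ in $(q,\psi,v)$ are bounded by $C_nP_{k+2}^{C_n}$.

Put $X=\pi/6-\psi$ and $Y=(q-p_*)/\kappa$. Then
\[ X'=\frac{p_*^{-2}-q^{-2}-E_2}{\nu},\qquad Y'=\frac12-\sin\Big(\frac\pi6-X\Big)+\frac{E_1}B-\frac{\kappa'}{\kappa}Y . \]
Note that $2\kappa p_*^{-3}=\nu$. By \eqref{small} and \eqref{E}, on every bounded set of $(X,Y)$ this system differs by $o(1)$, in the $C^1$ norm in $(X,Y)$, from the tilted pendulum
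\begin{equation}\label{pend}
X'=Y,\qquad Y'=\tfrac12-\sin(\tfrac\pi6-X).
\end{equation}
The origin is a saddle with exponents $\pm\lambda$, where $\lambda^2=\sqrt3/2$, so that $0.9<\lambda<1$. With $a=X+Y/\lambda$ and $b=X-Y/\lambda$, our system reads
\begin{equation}\label{ab}
a'=\lambda a+f_1,\qquad b'=-\lambda b+f_2 .
\end{equation}
In the box $|a|,|b|\le\rho$, the function $f=(f_1,f_2)$ satisfies
\begin{equation}\label{fsmall}
|f|\le C\rho^2+o(1),\qquad |D_{(a,b)}f|\le C\rho+o(1).
\end{equation}
Fix $\omega\in C_c^\infty(0,1)$ with $\omega\ge0$ and $\int\omega=1$.

\begin{lemma}\label{linear}
Let $S\ge0$, let $f_1,f_2$ be given bounded functions of $s$, and let $\mu\in\R$. Then \eqref{ab} has a unique solution on $[0,S+1]$ with
\begin{equation}\label{bc}
b(0)=0,\qquad \int a(s)\,\omega(s-S)\,ds=\mu .
\end{equation}
For every weight $w>0$ with $|w'|\le w/2$, and with an absolute constant $C$,
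\[ \sup\frac{|a|+|b|}{w}\le C\Big(\sup\frac{|f|}{w}+\frac{|\mu|}{w(S)}\Big). \]
\end{lemma}
\pf The solution is
\[ a=c_1e^{\lambda(s-S)}-\int_s^{S+1}e^{\lambda(s-s_1)}f_1(s_1)\,ds_1,\qquad b=\int_0^se^{-\lambda(s-s_1)}f_2(s_1)\,ds_1, \]
where $c_1$ is determined by \eqref{bc}. The estimate follows from $\lambda>0.9$ and $w(s_1)\le w(s)e^{|s-s_1|/2}$. \eop

Fix a small absolute constant $\rho$, and take $\mu=\rho/10$. For $f=0$ the solution has $b=0$, $0<a\le0.3\rho$ and $a(S+1)\ge\rho/10$. By \eqref{fsmall} and the contraction principle, the nonlinear problem \eqref{ab}, \eqref{bc} has a unique solution in the box, and
\begin{equation}\label{exit}
a(S+1)\ge\rho/20,\qquad |b(S+1)|\le\rho/40 .
\end{equation}
We continue it as a solution of $i\dot u=N(u,v)$ and denote the result by $\mathcal U(S,v)$. The parameter $S$ is the time at which $u$ is released from the saddle.

Let $\eta_S$ be the point at which $s=S$, and let $R(S)=1/p_*(\eta_S)$. Put
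\[ \mathcal S_j=\{S:\ KP_j\le R(S)\le12KP_j\}\quad(j\ge1),\qquad \mathcal S_0=\mathcal S_1 . \]
For $S\in\mathcal S_j$, the point $\eta_S$ lies in $I_{j-1}$, by \eqref{pstar}.

\begin{lemma}\label{release}
Let $v\in\mathcal O_j$ and $\min\mathcal S_{j-1}\le S\le\max\mathcal S_j$.
\begin{itemize}
\item[(a)] $\mathcal U(S,v)$ exists on $J_j$, depends smoothly on $(S,v)$, and has modulus at most $24KP_j$.
\item[(b)] For $S\in\mathcal S_j$, the final value $\mathcal U(S,v)(-\tau_j)$ has modulus at least $KP_j/2$. As $S$ ranges over $\mathcal S_j$, its argument takes every value modulo $2\pi$.
\item[(c)] For fixed $S\in\mathcal S_j$, the final value is a Lipschitz function of $v\in\mathcal O_j$, with constant at most $\exp(P_j^{0.46})$.
\end{itemize}
\end{lemma}
\pf (a) Write $R=R(S)$. By \eqref{exit}, both $X$ and $Y$ lie in $[\rho/100,\rho]$ at $s=S+1$. The pendulum \eqref{pend} conserves $Y^2/2-\Pi(X)$, where $\Pi(X)=X/2-\cos(\pi/6-X)$. The function $\Pi$ increases on $[0,4\pi/3]$, is at least $\Pi(0)+\pi$ beyond this interval, and tends to infinity. So along the orbits of \eqref{pend} from this square, $Y$ stays positive and tends to infinity, uniformly in the starting point. By continuous dependence, our solution reaches $Y=20$ within an $s$-time that is bounded independently of $P_0$. Call this point $\eta_1$. By \eqref{small}, $|u|=(1+o(1))/p_*$ up to $\eta_1$, and $p_*=(1+o(1))/R$ on $[\eta_S,\eta_1]$.

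After $\eta_1$ we use a corrector. Put
\[ \Delta=p_*^{-2}-q^{-2},\qquad \tilde q=q+\frac{B\cos\psi}{\Delta},\qquad \tilde Y=\frac{\tilde q-p_*}{\kappa}. \]
By \eqref{qpsi},
\[ \dot{\tilde q}=E_1-\frac{BE_2\sin\psi}{\Delta}+\frac{\dot B\cos\psi}{\Delta}-\frac{B\dot\Delta\cos\psi}{\Delta^2}. \]
Suppose that $Y\ge10$, and that $q\le P_k^{-3}$ if $\eta\in I_k$. Then $\Delta\ge9\nu$ and $|\dot\Delta|\le5Bp_*^{-3}=\frac52\nu^2$. With \eqref{small} and \eqref{E} this gives
\[ |\dot{\tilde q}|\le B/20,\qquad |\tilde q-q|\le\kappa/9,\qquad \tilde Y'\ge\tfrac9{20}-o(1)\tilde Y . \]
Hence $\tilde Y$ cannot fall below $19$, and the condition $Y\ge10$ persists. Also $|\tilde q-\tilde q(\eta_1)|\le\frac1{20}\int_{\eta_1}^0B=p_*(\eta_1)/10$. Therefore
\begin{equation}\label{frozen}
0.8\le Rq\le1.2,\qquad R/2\le|u|\le2R
\end{equation}
from $\eta_S$ onwards, as long as $\eta$ stays in intervals $I_k$ with $R\ge2P_k^3$.

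If $R\ge2P_{j-1}^3$, this covers the rest of $J_j$. Otherwise $\eta_S$ and $\eta_1$ lie in $I_{j-2}$, and $R\ge KP_{j-1}$. Then \eqref{frozen} holds up to $-\tau_{j-1}$, where $|u|\le4P_{j-1}^3$. On $I_{j-1}$, as long as $|u|\le P_{j-1}^4$,
\[ \Big|\frac{d|u|}{d\eta}\Big|\le C(|u|^2P_{j-1}+P_{j-1}^3)\le CP_{j-1}^9 . \]
Since $\tau_{j-1}=P_{j-1}^{-11}$, the modulus changes by at most $1$ on $I_{j-1}$. In both cases $|u|\le24KP_j$ on $J_j$.

Smoothness follows from the implicit function theorem and the smooth dependence of solutions of ordinary differential equations on parameters. Here the interval in \eqref{ab} may be kept fixed for nearby values of $S$, because $\omega$ has compact support in $(0,1)$.

(b) The lower bound is \eqref{frozen}. The final value of $\phi=\theta+\psi$ depends continuously on $S$. At $\eta_S$ we have $|\phi-\theta|\le1$, and afterwards $0\le\dot\phi\le5R(S)^2$. Let $S<\bar S$ be the endpoints of $\mathcal S_j$, and put $R=KP_j$. By \eqref{pstar}, $|\eta_S|\le4/(RP_{j-1})$. So the final phase for $S$ is at most $\theta(\eta_S)+1+20R/P_{j-1}$. The final phase for $\bar S$ is at least $\theta(\eta_{\bar S})-1$, and
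\[ \theta(\eta_{\bar S})-\theta(\eta_S)=\int\frac{2\,|dp_*|}{Bp_*^2}\ge\frac{22R}{P_{j-1}} . \]
The two final phases differ by more than $2\pi$.

(c) Let $(\hat q,\hat\psi)$ be the derivative of $(q,\psi)$ in the direction of a unit vector of $L^\infty(J_j)$. On $[0,S+1]$, Lemma \ref{linear} and \eqref{fsmall} give $|\hat q|+|\hat\psi|\le P_j^C$. Afterwards $\eta\in I_{j-1}$ and $q$ is comparable to $1/P_j$, so
\begin{align*}
|\dot{\hat q}|&\le CP_{j-1}|\hat\psi|+CP_j|\hat q|+P_j^C,\\
|\dot{\hat\psi}|&\le CP_j^3|\hat q|+CP_{j-1}P_j|\hat\psi|+P_j^C .
\end{align*}
Thus $|\hat\psi|+(P_j^3/P_{j-1})^{1/2}|\hat q|$ grows at an exponential rate of at most $C(P_{j-1}P_j^3)^{1/2}=CP_j^{1.55}$. It does so for a time of at most $\tau_{j-1}=P_j^{-1.1}$. The derivative of the final value is therefore at most $P_j^C\exp(CP_j^{0.45})$, and $\mathcal O_j$ is convex. \eop

\subsection{Construction of the solution}

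We argue by induction on $j\ge1$. Assume that pumps $h$ are given on $I_0,\dots,I_{j-1}$, and that $v(-\tau_j,\cdot)$ is given on $J_j$ with
\begin{equation}\label{ind}
|v(-\tau_j,\cdot)-h|\le C_*\sum_{k\le k'<j}P_{k'}^{-8}\qquad\text{on } I_k,\ k<j.
\end{equation}
Here $C_*$ is a constant such that $|N|\le C_*P^3$ whenever $P\ge1$ and both arguments of $N$ have modulus at most $25KP$. For $j=1$ we take $v(-\tau_1,\cdot)=h=g$ on $I_0$.

\emph{The strip $I_j\times J_j$.} Let $S(\xi)$ be a smooth function on $I_j$ with values in $[\min\mathcal S_{j-1},\max\mathcal S_j]$. We solve the ordinary differential equation
\begin{equation}\label{banach}
i\partial_\xi v=N(v,u),\qquad u(\xi,\cdot)=\mathcal U\big(S(\xi),v(\xi,\cdot)\big),
\end{equation}
in $L^\infty(J_j)$, starting at $\xi=-\tau_j$. By Lemma \ref{release}(a), $v$ moves by at most $C_*P_j^3\tau_j=C_*P_j^{-8}$. By \eqref{ind} it stays at a positive distance from the boundary of $\mathcal O_j$. So the solution exists on all of $I_j$, and $(u,v)$ solves \eqref{char} in the strip. Put
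\[ h(\xi)=u(\xi,-\tau_j),\qquad \xi\in I_j . \]
Then $|h|\le24KP_j$. We now choose $S(\xi)$, from left to right, so that $h$ is a pump on $I_j$. Every change of $S$ is made with a rescaled copy of one fixed smooth monotone step function that is constant near its endpoints.

On an initial subinterval of length $P_{j+2}^{-5}$, move $S$ from its last value in $\mathcal S_{j-1}$ to a value in $\mathcal S_j$. (For $j=1$, keep it constant there.) Divide the rest of $I_j$ into equal cells of length $d$, where
\[ \tfrac12\exp(-P_j^{0.47})\le d\le\exp(-P_j^{0.47}). \]
At the left endpoint $\xi'$ of a cell, $v(\xi',\cdot)$ and $\Sigma=\int_{-\tau_j}^{\xi'}(h-g)$ are already known. By Lemma \ref{release}(b), there is $\bar S\in\mathcal S_j$ such that $h_0=\mathcal U(\bar S,v(\xi',\cdot))(-\tau_j)$ points in the direction of $-\Sigma$. (If $\Sigma=0$, take any direction.) Move $S$ to $\bar S$ on the first hundredth of the cell, and keep it constant on the rest. There, by Lemma \ref{release}(c),
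\[ |h-h_0|\le\exp(P_j^{0.46})\,C_*P_j^3d\le1 . \]

Let $\Gamma$ be the integral of $h-g$ over the cell. Since $|g|\le KP_j/100$, we have $|\Gamma|\le25KP_jd$. The component of $\Gamma$ in the direction of $h_0$ is at least
\[ \Big(\tfrac{99}{100}\big(\tfrac12KP_j-1\big)-\tfrac{24}{100}KP_j-\tfrac1{100}KP_j\Big)d\ge\tfrac15KP_jd . \]
Hence $|\Sigma+\Gamma|\le|\Sigma|$ whenever $|\Sigma|\ge CP_jd$. It follows that, for all $\xi\in I_j$,
\[ \Big|\int_{-\tau_j}^\xi(h-g)\Big|\le CP_j(P_{j+2}^{-5}+d)\le P_{j+2}^{-4}. \]
Thus $h$ is a pump on $I_j$.

\emph{The strip $J_j\times I_j$ and the square $I_j\times I_j$.} On $J_j\times I_j$ define the solution by the symmetry $(u,v)(\xi,\eta)=(v,u)(\eta,\xi)$. Then $v(-\tau_j,\eta)=h(\eta)$ for $\eta\in I_j$. On $I_j\times I_j$ solve the Goursat problem with $u(\xi,-\tau_j)=h(\xi)$ and $v(-\tau_j,\eta)=h(\eta)$. Since $P_j^2\tau_j=o(1)$, the contraction principle gives a symmetric solution with
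\[ |u-h(\xi)|\le C_*P_j^{-8},\qquad |v-h(\eta)|\le C_*P_j^{-8}. \]
Now $v(-\tau_{j+1},\cdot)$ is known on $J_{j+1}$ and satisfies \eqref{ind} with $j+1$ in place of $j$. This closes the induction.

The pieces fit together to a solution of the integral form of \eqref{char} on $[-\tau_2,0)^2$, with
\begin{equation}\label{major}
|u|\le25KP_j\ \text{ for }\xi\in I_j,\qquad |v|\le25KP_j\ \text{ for }\eta\in I_j .
\end{equation}
The function $S(\xi)$ is smooth on $[-\tau_1,0)$ and tends to infinity as $\xi\to0$.

\subsection{Smoothness of the data and proof of the main result}

From now on $P_0$ is fixed, and constants may depend on it. Put $\Lambda(\xi)=\exp(S(\xi)^{0.96})$. Then
\begin{equation}\label{Sder}
|\partial_\xi^nS|\le C_n\Lambda^n\qquad(n\ge1).
\end{equation}
To check this for $j\ge3$, use \eqref{ssize}. On the cells of $I_j$ the left side is at most $C_nP_{j+1}d^{-n}$, while $\Lambda\ge\exp(P_j^{0.475})$. On the initial subinterval it is at most $C_nP_{j+1}P_{j+2}^{5n}$, while $\Lambda\ge\exp(P_{j-1}^{0.475})$. On the compact set $I_1\cup I_2$ the estimate is trivial.

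Near a junction $\xi=-\tau_j$, the function $S$ is constant with a value in $\mathcal S_{j-1}$. For such $S$, the restriction of $\mathcal U(S,v)$ to $J_{j-1}$ depends only on the restriction of $v$ to $J_{j-1}$. So these restrictions solve the same equation \eqref{banach} on both sides of the junction, and they are smooth in $\xi$ across it. In particular, $u(\cdot,-\tau_2)$ is smooth on $[-\tau_2,0)$.

\begin{lemma}\label{smooth}
For every $n\ge0$ there are $C_n$ and $k_n$ such that, for $-\tau_2\le\xi<0$ and $0\le s\le S(\xi)+1$,
\begin{equation}\label{nth}
|\partial_\xi^n(a,b,v)|\le C_n(2+s)^{k_n}\big(1+\Lambda^ne^{(s-S)/4}\big).
\end{equation}
\end{lemma}
\pf By \eqref{ssize}, $P_{k+2}\le C(2+s)^C$ on $I_k$. So in the box, the functions $f$ and $N(v,u)$ and each of their derivatives in $(a,b,v)$ are bounded by powers of $2+s$. The case $n=0$ is clear.

Assume \eqref{nth} for all orders less than $n$. Since $\Lambda\ge1$ and $s\le S+1$, a product of bounds of the form \eqref{nth}, of total order at most $n$, is again of that form with order $n$. The identity $\partial_\xi^nv=-i\partial_\xi^{n-1}N(v,u)$ then gives the bound for $\partial_\xi^nv$.

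Next differentiate \eqref{ab} and \eqref{bc} $n$ times in $\xi$. The pair $\partial_\xi^n(a,b)$ solves the problem of Lemma \ref{linear}. Its source is $D_{(a,b)}f\cdot\partial_\xi^n(a,b)$ plus terms bounded by the right side of \eqref{nth}, for a large enough $k_n$. Its boundary value is
\[ \mu_n=-\sum_{n'<n}\binom n{n'}\int\partial_\xi^{n'}a\;\partial_\xi^{n-n'}\big[\omega(s-S(\xi))\big]\,ds . \]
By \eqref{Sder} and the induction hypothesis, $|\mu_n|\le C_n(2+S)^{k_n}\Lambda^n$. Apply Lemma \ref{linear} with
\[ w=(s+4k_n)^{k_n}\big(1+\Lambda^ne^{(s-S)/4}\big), \]
which satisfies $|w'|\le w/2$. The term with $D_{(a,b)}f$ is absorbed by \eqref{fsmall}, and \eqref{nth} follows. \eop

\noindent{\bf Proof of Theorem \ref{blowup}.} The case $\gamma=0$ is covered by Proposition \ref{onesided}. For $\gamma\ne0$ we check the hypotheses of Lemma \ref{rect} on $[-\tau_2,0)^2$.

Whenever $s(\eta)\le S(\xi)$, the solution lies in the box, so
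\[ \frac1{2p_*(\eta)}\le|u(\xi,\eta)|\le\frac2{p_*(\eta)} . \]
Since $S(\xi)\to\infty$ as $\xi\to0$ and $p_*(\eta)\to0$ as $\eta\to0$, the solution is unbounded. The upper bound, \eqref{major} and the symmetry show that it is bounded outside every neighbourhood of the origin. This is (a).

For each $n$, the quantity $\Lambda^ne^{-S/4}=\exp(nS^{0.96}-S/4)$ is bounded. So Lemma \ref{smooth}, applied at the fixed time $s(-\tau_2)$, shows that all derivatives of $u(\cdot,-\tau_2)$ stay bounded as $\xi\to0$. By symmetry the same holds for $v(-\tau_2,\cdot)$. This is (b).

Finally, (c) follows from \eqref{major}, because $\sum_jP_j^2\tau_j<\infty$. Lemma \ref{rect} now gives the theorem. \eop

\end{document}
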